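\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\rs}{\hat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The least degree of a rational map with a Fatou component of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D(\kappa)$ be the least degree of a rational map with a Fatou component of connectivity $\kappa$. We prove that, for all $\kappa$ outside a set of density zero, $D(\kappa)$ lies between two positive constant multiples of
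\[
\frac{\log \kappa\,\cdot\,\log\log\log\log \kappa}{\log\log \kappa\,\cdot\,\log\log\log \kappa}.
\]
We also characterise the sets of connectivities which can be achieved with bounded degree. The upper bounds are attained by singular perturbations of $z^2$.
\end{abstract}

\maketitle

\section{Introduction}

A rational map $f:\rs\to\rs$ of degree at least $2$ splits the sphere into the Fatou set, the largest open set where its iterates form a normal family, and the Julia set. The simplest topological invariant of a Fatou component is its \emph{connectivity}, the number of components of its boundary. Every Fatou component is eventually periodic \cite{Su}, and the periodic ones only admit the connectivities $1$, $2$ and $\infty$. Any other value has to be created by critical points lying in strictly preperiodic components. A map of degree $d$ has $2d-2$ critical points, so it is natural to ask how large the degree must be to produce a given connectivity.

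Finite connectivities larger than $2$ first appeared in \cite{Bear}. Baker, Kotus and L\"u \cite{BKL} proved by quasiconformal surgery that every $\kappa\ge3$ occurs, and explicit examples were given in \cite{Ste,QG}. We may therefore define
\[
D(\kappa)=\min\{\deg f:\ f \text{ has a Fatou component of connectivity }\kappa\},\qquad \kappa\ge3 .
\]
As pointed out in \cite{CJP}, these constructions need degrees which increase quickly with $\kappa$.

Singular perturbations, which go back to McMullen's maps $z^n+\lambda/z^d$ \cite{McM}, showed that special values of $\kappa$ are much cheaper. Canela \cite{Can1,Can2} found maps of degree $6$ with Fatou components of arbitrarily large finite connectivity. Canela, Jarque and Paraschiv \cite{CJP} then identified the connectivities in a larger family, of degree $n+d+1$. They have the form $(n+1)^id^jn^\ell+2$. Such numbers are very sparse, and they say nothing about a typical $\kappa$.

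In this paper we study the achievable connectivities among all rational maps. Our first result describes what can be done with bounded degree. An integer is \emph{$y$-smooth} if none of its prime factors exceeds $y$. Let $B(\kappa)$ be the least integer $B\ge2$ for which
\begin{equation}\label{eq:chain}
\kappa-2=M_1+\dots+M_k,\qquad M_1\mid M_2\mid\dots\mid M_k ,
\end{equation}
with $k\le B$ and with positive $B$-smooth integers $M_i$.

\begin{thmA}
There is an absolute constant $C$ such that, for every $\kappa\ge3$,
\[
\tfrac12B(\kappa)+1\le D(\kappa)\le C\min\{B(\kappa)^{12},\,\log\kappa\}.
\]
In particular, a set of connectivities can be achieved by rational maps of bounded degree if and only if $B$ is bounded on it.
\end{thmA}

Thus $D$ is an irregular, arithmetic function. The next two theorems determine its typical order of magnitude. We write $\log_k$ for the $k$-th iterate of the logarithm, and we set
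\[
\Lambda(x)=\frac{\log x\,\log_4x}{\log_2x\,\log_3x}.
\]
A property holds for \emph{almost all} $\kappa$ if it fails for $o(N)$ integers $\kappa\le N$.

\begin{thmB}
Let $\varepsilon>0$. Then $D(\kappa)\ge(\frac12-\varepsilon)\Lambda(\kappa)$ for almost all $\kappa$.
\end{thmB}

In particular, no degree is enough to achieve all connectivities. The main result of the paper is that this bound has the correct order, including all the iterated logarithms.

\begin{thmC}
There is an absolute constant $C$ such that $D(\kappa)\le C\Lambda(\kappa)$ for almost all $\kappa$.
\end{thmC}

We do not determine the best constant. For the exceptional values of $\kappa$ in Theorem C we only have the bounds of Theorem A.

There are two difficulties in Theorem C. The first is to find a short expansion \eqref{eq:chain}. The second is dynamical. The expansion involves many more prime factors than the map has critical points, so the same annular coverings must be used many times. As in McMullen's condition $1/n+1/d<1$, the Gr\"otzsch inequality limits which coverings can coexist. We therefore construct the expansion using only a collection of multipliers which respects this restriction.

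Several ideas are borrowed. Piecewise linear models for multiply connected Fatou components are due to Shishikura \cite{Shi}, and Luo \cite{Luo} developed them for hyperbolic maps with finitely connected Fatou components. Products similar to our formula \eqref{eq:family} were used by Qiu, Yang and Yin \cite{QYY} to obtain Cantor sets of circles. Expansions of the type \eqref{eq:chain} with two fixed primes are known as double-base chains \cite{DIM}. The count behind Theorem B uses Rankin's method. In Lemma \ref{lem:mix} we obtain equidistribution from one small prime factor, as Matom\"aki and Radziwi\l\l\ do in \cite{MR}.

Section \ref{sec:prelim} collects the tools and the notation. In Section \ref{sec:family} we introduce the singular perturbations and compute connectivities for them. Theorems A and B are proved in Section \ref{sec:AB}, and Theorem C in Section \ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

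The letters $c$ and $C$, when used as constants, denote positive absolute constants which may change from line to line. The constants implied by $O(\cdot)$ are also absolute. We denote Lebesgue measure by $|\cdot|$, the distance to the nearest integer by $\|\cdot\|$, and the connectivity of a domain $U$ by $\kappa(U)$.

A rational map sends each Fatou component properly onto a Fatou component, and it preserves finite connectivity. We will use the following formula (see \cite{Ste}).

\begin{theorem}[Riemann--Hurwitz]\label{RH}
Let $f:U\to V$ be a proper holomorphic map of degree $m$ between finitely connected domains of $\rs$, with $r$ critical points counted with multiplicity. Then
\[
\kappa(U)-2=m\,(\kappa(V)-2)+r .
\]
\end{theorem}

This suggests the following terminology. A \emph{step} is a pair of integers $(m,r)$ with $0\le r<m$. We call $m$ its multiplier and $r$ its digit, and we let it act by $x\mapsto mx+r$. A \emph{word} $w$ is a finite sequence of steps. Applying them in order gives a map
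\[
x\mapsto M_wx+a_w,\qquad 0\le a_w<M_w .
\]
Once the multipliers are fixed, every integer in $[0,M_w)$ equals $a_w$ for exactly one choice of digits (its mixed radix expansion). We also put
\[
\phi_w(\xi)=\frac{a_w+\xi}{M_w}.
\]
If $wv$ denotes $w$ followed by $v$, then $\phi_{wv}=\phi_w\circ\phi_v$.

From number theory we need Mertens' estimates, the prime number theorem with its classical error term, and the following standard consequence of the Vinogradov--Korobov zero-free region (see \cite[Lemma 2]{MR}). The letters $p$ and $q$ always denote primes.

\begin{theorem}\label{VK}
Fix $\vartheta>2/3$ and $A>0$. If $\exp((\log X)^\vartheta)\le P\le P'\le X$ and $|t|\le X$, then
\[
\Big|\sum_{P\le q\le P'}q^{-1-it}\Big|\le C(\vartheta,A)\Big(\frac{\log X}{1+|t|}+(\log X)^{-A}\Big).
\]
\end{theorem}

We will use it in the following form. For $j$ large, $j^{3/4}\le h\le j$ and $|t|\le4^j$,
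\begin{equation}\label{eq:primes}
\sum_{e^h<q\le e^{h+4}}q^{-1-it}=\int_h^{h+4}e^{-itx}\,\frac{dx}{x}+O(j^{-21}).
\end{equation}
For $|t|\le j^{22}$ this follows from the prime number theorem by partial summation. For larger $|t|$ the sum is $O(j^{-21})$ by Theorem \ref{VK} with $X=4^j$, and so is the integral, by integration by parts.

\section{The perturbed family}\label{sec:family}

A \emph{profile} is a continuous piecewise affine map $F:\R\to\R$ with finitely many corners and with nonzero integer slopes. We write it as
\[
F(t)=b+\sigma t+\sum_c k_c\max\{t-c,0\},
\]
where $c$ runs over the corners and $k_c$ is the jump of the slope at $c$. For $T>0$ we consider the rational map
\begin{equation}\label{eq:family}
f_T(z)=e^{Tb}z^{\sigma}\prod_c(1+\omega_c)^{\sgn k_c},\qquad \omega_c=\big(ze^{-Tc}\big)^{|k_c|}.
\end{equation}
Its degree is at most $|\sigma|+\sum_c|k_c|$.

We call $\lambda(z)=T^{-1}\log|z|$ the \emph{level} of $z$. Comparing $|1+\omega_c|$ with $\max\{1,|\omega_c|\}$, we see that
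\begin{equation}\label{eq:level}
\lambda(f_T(z))=F(\lambda(z))+o(1)\qquad\text{as }T\to\infty,
\end{equation}
uniformly as long as all the $\omega_c$ stay away from $-1$. This is the case when $z$ is real and positive, and also when $\lambda(z)$ stays away from the corners. Moreover,
\begin{equation}\label{eq:logder}
\frac{zf_T'(z)}{f_T(z)}=\sigma+\sum_ck_c\,\frac{\omega_c}{1+\omega_c}.
\end{equation}

Let $w=((m_k,r_k))_{k=1}^n$ be a word. We say that $F$ \emph{carries} $w$ if there are $\beta\in\R$ and bounded open intervals $I_0,\dots,I_n$ satisfying the following conditions.
\begin{enumerate}[label=(\alph*)]
\item $F(t)=\beta+2(t-\beta)$ on a neighbourhood of $[\beta,\infty)$.
\item The only corner in $\overline{I_0}$ is a point $c_0\in I_0$, where the slope changes from $1$ to $-1$. Both endpoints of $I_0$ are mapped to $\beta$.
\item For $k\ge1$ we have $F(I_k)=I_{k-1}$. If $r_k=0$, there is no corner in $\overline{I_k}$ and the slope there is $m_k$. If $r_k>0$, the only corner in $\overline{I_k}$ is a point $c_k\in I_k$, where the slope changes from $m_k$ to $m_k-r_k$.
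\item $F^{k-i}(c_k)\ne c_i$ whenever $i<k$ and both corners exist.
\end{enumerate}
By (a), in the coordinate $ze^{-T\beta}$ the map $f_T$ converges to $z^2$ away from the origin, while its finite poles tend to the origin. Hence it is a singular perturbation of $z^2$.

\begin{prop}\label{prop:conn}
If $F$ carries $w$ and $T$ is large enough, then $f_T$ has a Fatou component of connectivity $a_w+2$.
\end{prop}

\begin{proof}
Write $f=f_T$, $I_{-1}=(\beta,\infty)$ and $(m_0,r_0)=(1,2)$. Let $Y_{-1}=\emptyset$. For $k\geq 0$, let $Y_k$ be the finite set of points $t\in I_k$ such that $F^{k-i}(t)=c_i$ for some $i\le k$. We construct Fatou components $U_{-1},\dots,U_n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Given $\eta>0$, for $T$ large every point of $U_k$ has level within $\eta$ of $I_k$.
\item Given a compact subset of $I_k\setminus Y_k$, for $T$ large every point with level in this set belongs to $U_k$.
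\end{enumerate}

In the coordinate $\zeta=ze^{-T\beta}$ the map is $\zeta^2(1+o(1))$, uniformly on $\{|\zeta|\ge1/2\}$. By \eqref{eq:logder}, its only critical point there is $\infty$. Let $U_{-1}$ be the immediate basin of $\infty$. It contains $\{|\zeta|>2\}$, and it is the union of the successive pullbacks of this disc which contain $\infty$. The circle $\{|\zeta|=1/2\}$ is mapped into $\{|\zeta|<1/2\}$, so by induction none of these pullbacks meets it. Hence (i) and (ii) hold. Moreover, $U_{-1}$ is simply connected, since it contains no finite critical point \cite[Theorem 9.3]{Mil}.

Assume that $U_{k-1}$ has been constructed. Fix a small $\eta>0$, and let $A$ be the round annulus of points with level within $\eta$ of $I_k$. By \eqref{eq:level} and (i), the set $f(\partial A)$ is disjoint from $U_{k-1}$. Hence each component of $f^{-1}(U_{k-1})$ which meets $A$ is contained in $A$.

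We claim that there is exactly one such component. Choose $s\in I_{k-1}\setminus Y_{k-1}$, with $s<F(c_k)$ if $c_k$ exists, and take $y\in U_{k-1}$ of level $s$. The factor of \eqref{eq:family} associated with $c_k$ is in the denominator. Therefore $\lambda(f(z))\ge F(\lambda(z))-o(1)$ on the whole of $A$, and the preimages of $y$ in $A$ have levels bounded away from $c_k$. By \eqref{eq:level}, these levels tend to solutions $t\in I_k$ of $F(t)=s$.

Around each solution take the round annulus given by a short fixed interval of levels. It is mapped into $U_{k-1}$, by (ii). By the argument principle it contains exactly $|F'(t)|=m_k$ preimages of $y$. If $k\ge1$ there is only one solution. If $k=0$ there are two, and the two annuli are joined by a segment of the positive real axis which is mapped into $U_{-1}$, by \eqref{eq:level}. Every component of $f^{-1}(U_{k-1})$ contains a preimage of $y$, so the claim follows.

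Let $U_k$ be this component. It satisfies (i) and (ii). The degree of $f:U_k\to U_{k-1}$ is $m_k$ if $k\ge1$, and it is $2$ if $k=0$.

We now count critical points. If $r_k=0$ there are none in $A$, by \eqref{eq:logder}. Otherwise put $\omega=\omega_{c_k}$. On $A$ the map has no zeros, its poles are simple, and
\[
(1+\omega)\frac{zf'(z)}{f(z)}=m_k+(m_k-r_k)\omega+o(1)(1+\omega).
\]
By Rouch\'e's theorem there are exactly $r_k$ critical points in $A$, and at these points $\omega$ tends to $-m_k/(m_k-r_k)\ne-1$. Their images have level $F(c_k)+o(1)$, and so they lie in $U_{k-1}$ by (d) and (ii). Hence all these critical points belong to $U_k$.

Theorem \ref{RH} gives $\kappa(U_0)=2$ and $\kappa(U_k)-2=m_k(\kappa(U_{k-1})-2)+r_k$ for $k\ge1$. Thus $\kappa(U_n)=a_w+2$.
\end{proof}

To keep the degree small, a long word has to pass many times through the same affine pieces of $F$. The next definition describes which pieces we can use together.

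\begin{definition}
The \emph{weight} of a finite set $S$ of positive integers is $\wt(S)=\sum_{m\in S}1/m$. A \emph{layer} is a nonempty finite set of integers $m\ge2$ with weight at most $1$. A \emph{block} is a nonempty finite sequence of layers, and its weight is the product of their weights. The \emph{size} of a family of blocks is the sum of all the entries of all their layers. A \emph{scheme} is a nonempty finite family of blocks of total weight at most $1/2$.

A \emph{run} of a scheme is a sequence of integers obtained by repeatedly choosing a block and listing one entry from each of its layers, in order. A word $((m_k,r_k))_{k=1}^n$ has \emph{cost} at most $L$ if there is a run $(m_k^0)_{k=1}^n$ such that
\[
\sum_{k=1}^n\big(|m_k-m_k^0|+r_k\big)\le L .
\]
\end{definition}

Cost is subadditive under concatenation. Notice that the next bound does not depend on the length of the word.

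\begin{prop}\label{prop:real}
Let $w$ be a word with $a_w\ge1$ which has cost at most $L$ for a scheme of size $Z$. Then
\[
D(a_w+2)\le C(Z^4+L).
\]
\end{prop}

\begin{proof}
We construct a profile which carries $w$. We first define it on some disjoint closed intervals, which we call pieces.

Let $J_0=[0,4Z]$ and $\ell_0=4Z$. For each block $(S_1,\dots,S_h)$ put $\ell_i=\wt(S_i)\ell_{i-1}+1$, and choose closed intervals $J_1,\dots,J_h$ of lengths $\ell_1,\dots,\ell_h$. There are at most $Z/2$ layers in total. Hence $\ell_i\le5Z$, and the lengths of the last intervals $J_h$ of all the blocks add up to at most $2Z+Z/2$. We place these last intervals disjointly inside $[Z,4Z]\subset J_0$. We place all the others disjointly inside $(4Z,\beta-1)$, where $\beta=O(Z^2)$.

Inside $J_i$ we put one piece of length $\ell_{i-1}/m$ for each $m\in S_i$. We let $F$ map it affinely onto $J_{i-1}$, with slope $m$. These pieces have total length $\ell_i-1$, so we can keep them at distance at least $1/Z$ from each other and from $\partial J_i$. We add two further pieces, with $\epsilon>0$ small:
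\[
F(t)=\beta+\epsilon-|t-1|\ \text{ on }[\tfrac12,\tfrac32],\qquad F(t)=\beta+2(t-\beta)\ \text{ on }[\beta-\tfrac12,\infty).
\]
Conditions (a) and (b) hold with $I_0=(1-\epsilon,1+\epsilon)$.

Take a run $(m_k^0)$ as in the definition of cost, and put $t_0=1$. The $k$-th entry of the run specifies a piece. By induction, the interior of this piece contains a point $t_k$ with $F(t_k)=t_{k-1}$. The points $t_k$ are distinct, because $t_0$ lies in none of the pieces associated with layers. Choose disjoint closed intervals $W_1,\dots,W_n$, independent of $\epsilon$, such that $W_k$ is a neighbourhood of $t_k$ inside its piece.

We now define $I_1,\dots,I_n$ successively, so that $I_k$ shrinks to $t_k$ as $\epsilon\to0$. If $(m_k,r_k)=(m_k^0,0)$, let $I_k$ be the preimage of $I_{k-1}$ in $W_k$. Otherwise we redefine $F$ on $W_k$. On a small interval around $t_k$ we prescribe $F$ and $I_k$ according to (c). If $r_k>0$, the value $F(c_k)\in I_{k-1}$ is free, and we choose it so that (d) holds. We then join this part of the graph to the old values of $F$ at the two endpoints of $W_k$. The required average slopes tend to $m_k^0$ as $\epsilon\to0$. Hence, for $\epsilon$ small, each side can be filled with two segments of slopes $m_k^0+1$ and $m_k^0-1\ge1$. The jumps of the slope created in $W_k$ add up, in absolute value, to $O(|m_k-m_k^0|+r_k)$.

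There remain $O(Z)$ gaps between the pieces. Each has length at least $1/Z$, and the values of $F$ at its endpoints differ by $O(Z^2)$. We fill each gap with two segments of slopes $K$ and $-K$, for a suitable integer $K=O(Z^3)$. To the left of all the pieces we use slope $1$. The resulting profile carries $w$ and satisfies $|\sigma|+\sum|k_c|=O(Z^4+L)$. The statement follows from Proposition \ref{prop:conn}.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

We begin with the restriction that the degree imposes on an arbitrary rational map.

\begin{lemma}\label{lem:chain}
If a rational map of degree $d$ has a Fatou component of finite connectivity $\kappa\ge3$, then \eqref{eq:chain} holds with $k\le2d-2$ and with $d$-smooth integers $M_i$.
\end{lemma}

\begin{proof}
Let $U_0,U_1,\dots$ be the orbit of the component, and put $x_i=\kappa(U_i)-2$. Let $d_i\le d$ be the degree of the map on $U_i$, and let $r_i$ be the number of critical points in $U_i$. The orbit reaches a finitely connected periodic component, so there is a first index $t\ge1$ with $x_t\le0$. The components $U_0,\dots,U_{t-1}$ are not periodic, and hence they are distinct. Thus $\sum_{i<t}r_i\le2d-2$. By Theorem \ref{RH} we have $x_i=d_ix_{i+1}+r_i$. In particular $1\le x_{t-1}\le r_{t-1}$, and
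\[
\kappa-2=\sum_{i<t-1}r_i\,d_0\cdots d_{i-1}+x_{t-1}\,d_0\cdots d_{t-2}.
\]
Repeating each product as many times as its coefficient indicates, we obtain \eqref{eq:chain}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Lemma \ref{lem:chain} gives $B(\kappa)\le2D(\kappa)-2$.

The single block $(\{2\})$ is a scheme. For it, the cost of the binary expansion of $\kappa-2$ is at most the sum of its digits. Hence $D(\kappa)\le C\log\kappa$ by Proposition \ref{prop:real}.

Now let $B=B(\kappa)$ and consider the expansion \eqref{eq:chain}. Factor $M_k=q_1\cdots q_t$ in such a way that every $M_i$ is an initial product. Write $\kappa-2=a_w$, where $w$ has multipliers $k+1,q_t,\dots,q_1$. The first digit is nonzero. Each $M_i$ is a place value of this expansion, and adding a place value increases the sum of the digits by at most one. Hence the digits of $w$ add up to at most $k$.

The steps with digit $0$ therefore form at most $k$ consecutive stretches. Without changing $a_w$, we regroup each stretch into steps $(p^2,0)$ and at most $B$ steps $(p,0)$. Consider the scheme with one block and one layer, namely $\{p^2:p\le B\}$. Its weight is less than $\sum_pp^{-2}<1/2$, and its size is at most $B^3$. The steps $(p^2,0)$ cost nothing. There are $O(B^2)$ other steps, and each costs $O(B)$ when compared with the entry $4$. Proposition \ref{prop:real} gives $D(\kappa)\le CB^{12}$.
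\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume $\varepsilon<1/2$. Let $N$ be large and $d=\lfloor(\frac12-\varepsilon)\Lambda(N)\rfloor$. Since $\Lambda$ is eventually increasing, it suffices to show that $o(N)$ integers $\kappa\le N$ satisfy $D(\kappa)\le d$.

By Lemma \ref{lem:chain}, such an integer is determined by the sequence $M_1,M_2/M_1,\dots,M_k/M_{k-1}$. This sequence has at most $2d$ terms, they are $d$-smooth, and their product is at most $N$. For every $\sigma>0$, the number of such sequences is at most
\begin{equation}\label{eq:rankin}
2d\,N^\sigma\prod_{p\le d}(1-p^{-\sigma})^{-2d}.
\end{equation}
Take $\sigma=1-\tau/\log d$, where $\tau=\log_3d-\log_4d$. By convexity, $p^{1-\sigma}\le1+e^\tau\log p/\log d$ for $p\le d$. Mertens' estimates then give
\[
\sum_{p\le d}p^{-\sigma}\le\log_2d+O(e^\tau)=(1+o(1))\log_2d .
\]
Moreover, $\log d\sim\log_2N$, $\log_2d\sim\log_3N$ and $\tau\sim\log_4N$. Hence \eqref{eq:rankin} is at most
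\[
N\exp\Big(-\frac{\tau\log N}{\log d}+(2+o(1))\,d\log_2d\Big)=N\exp\Big(-(2\varepsilon+o(1))\frac{\log N\log_4N}{\log_2N}\Big)=o(N).\qedhere
\]
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

To expand an integer $X$ we fix a smooth number $M>X$, and we read the digits of $X/M$ starting from the most significant one. A word $w$ with $M_w\mid M$ is the beginning of an expansion when $X/M=\phi_w(\xi)$ with $\xi\in[0,1)$. If the remainder $\xi$ is close to $2^{-j}$, we can multiply by about $2^j$ before the next nonzero digit appears. So we want to keep the remainder small. Put
\[
\Omega_j=[0,2^{-j}),\qquad H_j=\Omega_j\setminus\Omega_{j+1}.
\]
The next proposition says that two nonzero digits almost always suffice to pass from $H_j$ to $\Omega_{j+1}$, using multipliers much smaller than $2^j$ and blocks of controlled weight.

\begin{prop}\label{prop:cover}
There are absolute constants $j_0$ and $C_1$ with the following property. Let $j\ge j_0$ and $y_j=\exp(C_1j\log_2j/\log j)$. There exist a family of at most $y_j$ blocks, each with a \emph{rank} $g\in\{1,\dots,j\}$, and a set $V_j$ of fewer than $4^j$ words such that the following hold.
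\begin{enumerate}[label=(\roman*)]
\item All entries are at most $y_j$, and the size of the family is at most $y_j^3$. The blocks of any given rank have total weight at most $4$.
\item Each $v\in V_j$ takes its multipliers, in order, from the layers of one block, whose rank it inherits. Its digits add up to $2$, and $2^j\le M_v\le4^j$.
\item The intervals $\phi_v(\Omega_{j+1})$, $v\in V_j$, are pairwise disjoint subsets of $H_j$. They leave uncovered a set of measure at most $j^{-3}|H_j|$.
\item Those of rank at least $g$ have total length at most $Ce^{-cg}|H_j|$.
\end{enumerate}
\end{prop}

We first construct the blocks. Then we prove two lemmas about them, deduce the proposition, and iterate it.

\subsection*{The blocks}
Let $j$ be large. We write $G=2^j$, $H=H_j$ and
\[
u=\Big\lfloor\frac{\log j}{100\log_2j}\Big\rfloor,\qquad \theta=\frac{\log G}{u},\qquad h_0=\lceil j^{3/4}\rceil,\qquad Q=e^{h_0},\qquad \gamma=j^{-1/100}.
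\]
Divide $[\theta-\frac{\theta}{2u},\theta-\frac{\theta}{4u})$ into $u$ equal intervals. By Mertens' estimate, the primes whose logarithm lies in any one of them have weight between $1/(5u^2)$ and $1$. Cut each interval into at most $j$ cells of length at most $1/(2u)$, and discard the cells with no primes. A \emph{box} is a choice of one cell in each of the $u$ intervals. It defines layers of primes $\mathcal P_1,\dots,\mathcal P_u$. All products $p_1\cdots p_u$ with $p_i\in\mathcal P_i$ lie in an interval $[P_0,e^{1/2}P_0]$, where $e^{\theta/4}\le G/P_0\le e^{\theta/2}$.

For each box and each integer $h\in[h_0,\frac32h_0]$ we define two more layers:
\begin{align*}
\mathcal A&=\{n_0:\ Ge^{-h-2}\le n_0P_0<Ge^{-h-3/2},\ n_0\text{ has no prime factor in }(Q,Q^2]\},\\
\mathcal Q_h&=\{q:\ e^h<q\le e^{h+4}\}\subset(Q,Q^2].
\end{align*}
We have $\wt(\mathcal Q_h)=(4+o(1))/h$. The range of $n_0$ lies above $Q^{10}$, and $\sum_{Q<q\le Q^2}1/q\to\log2$. Removing the multiples of each such $q$, we get $0.15\le\wt(\mathcal A)\le0.51$.

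Let $\mathcal N_h$ be the set of products $n=n_0p_1\cdots p_u$ arising from $h$ and from all the boxes. Then
\begin{equation}\label{eq:range}
\mathcal N_h\subset[Ge^{-h-2},Ge^{-h-1}].
\end{equation}
Let $\mathcal M$ be the set of products $m=nq$ with $n\in\mathcal N_h$ and $q\in\mathcal Q_h$ for some $h$. Each $m$ arises only once. Indeed, the $p_i$ are its prime factors larger than $e^{\theta/2}$, the prime $q$ is its only prime factor in $(Q,Q^2]$, and the box and $n_0$ determine $h$. Since $(5u^2)^{-u}\ge j^{-1/50}$, the number $\delta=\wt(\mathcal M)$ satisfies
\[
\tfrac15j^{-1/50}\le\delta\le1 .
\]

The last layer depends on a scale. Put $E_i=\exp(ij^{4/5})$ for $0\le i\le j^{1/10}$. For $i\ge1$ and $E=E_i$, let
\[
\mathcal S_i=\{s=pb:\ b\le E^{1/10},\ p\in\mathcal R_b\},\qquad \mathcal R_b=\{p:\ E\le pb\le(1+\gamma)E\}.
\]
The factorisation $s=pb$ is unique. The prime number theorem gives $\#\mathcal R_b\ge(1-o(1))\gamma E/(b\log E)$, and hence $\gamma/20\le\wt(\mathcal S_i)\le2\gamma$.

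The \emph{blocks of scale $i$} are $(\mathcal P_1,\dots,\mathcal P_u,\mathcal A,\mathcal Q_h,\mathcal S_i)$, one for each box and each $h$. If we put $\omega=\delta\gamma$, their total weight $\omega_i=\delta\wt(\mathcal S_i)$ satisfies
\begin{equation}\label{eq:omega}
\omega/20\le\omega_i\le2\omega,\qquad \tfrac15j^{-3/100}\le\omega\le1 .
\end{equation}
With a pair $(m,s)\in\mathcal M\times\mathcal S_i$ we associate the word
\[
v=(p_1,0)\cdots(p_u,0)\,(n_0,0)\,(q,1)\,(s,1),\qquad M_v=ms,\quad a_v=s+1,
\]
and the \emph{cylinder of scale $i$}
\[
\phi_v(\Omega_{j+1})=\Big[\frac{s+1}{ms},\ \frac{s+1}{ms}+\frac{|H|}{ms}\Big).
\]
Thus the lengths of the cylinders of scale $i$ add up to $\omega_i|H|$.

\subsection*{Distribution of the cylinders}
The first lemma shows that the cylinders of one scale cannot avoid a set defined at the previous scale.

\begin{lemma}\label{lem:mix}
Let $R\subset H$ be a union of $O(GE_{i-1})$ intervals, with $\rho=|R|/|H|\ge j^{-3}$. Then the lengths of the cylinders of scale $i$ contained in $R$ add up to at least $\omega_i|R|/11$.
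\end{lemma}

\begin{proof}
Write $E=E_i$ and $\Delta=Q^2/(GE)$. We use the coordinate $x=\log(G\xi)$. In it, every cylinder has length at most $\Delta$, and $R$ becomes a subset of $[-\log2,0]$ of measure at least $\rho/2$. Let $R'$ consist of the points of this subset at distance more than $2\Delta$ from its complement. Then
\[
|R'|\ge\rho/2-O(Q^2E_{i-1}/E)\ge\rho/2-j^{-20}.
\]
Let $\chi=\Delta^{-1}\mathbf 1_{[-\Delta/2,\Delta/2]}$ and $\psi=\mathbf 1_{R'}*\chi*\chi$. We have $0\le\psi\le1$, and a cylinder is contained in $R$ if $\psi$ is positive at its left endpoint. Denoting by $[x]$ the unit mass at $x$, consider the measures
\[
\nu_h=\sum_{n\in\mathcal N_h}\sum_{s\in\mathcal S_i}\frac1{ns}\Big[\log\frac{G(s+1)}{ns}\Big],\qquad \mu_h=\sum_{q\in\mathcal Q_h}\frac1q\,[-\log q].
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_h\int\psi\,d(\nu_h*\mu_h)\ge\omega_i\rho/11 .
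\end{equation}

Let $\mu_h'$ be the measure $dx/|x|$ on $[-h-4,-h]$. By \eqref{eq:range}, the measure $\nu_h$ is supported on $[h+1,h+3]$. Hence $\nu_h*\mu_h'$ has density at least $\nu_h(\R)/(h+4)$ on $[-1,0]$. Since $\wt(\mathcal Q_h)\le5/(h+4)$, we obtain
\begin{equation}\label{eq:main}
\sum_h\int\psi\,d(\nu_h*\mu_h')\ge\omega_i|R'|/5 .
\end{equation}

To compare the two sums, we claim that $\|\nu_h*\chi\|_{L^2}=O(1)$. Put $X=Ge^{-h-2}$ and $\Gamma=\Delta XE\in[1,Q^2]$. If the atoms given by $(n,s)$ and $(n',s')$ are at distance at most $\Delta$, then
\begin{equation}\label{eq:close}
|n\,s(s'+1)-n's'(s+1)|\le C\Gamma E .
\end{equation}
If $s=s'$ this forces $n=n'$, because $\Gamma=o(E)$. If $s\ne s'$, the greatest common divisor $g$ of $s(s'+1)$ and $s'(s+1)$ divides $s-s'$, so $g\le E$. The linear form in \eqref{eq:close} can then take $O(\Gamma E/g)$ values. Since $X\ge E^2$, each value is taken by $O(Xg/E^2)$ pairs $(n,n')$. Summing over $s$ and $s'$, we find $O(\Gamma XE)$ pairs of close atoms. Each atom has mass at most $1/(XE)$, so
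\[
\|\nu_h*\chi\|_{L^2}^2\le\frac{C\,\Gamma XE}{\Delta\,(XE)^2}=C,
\]
as claimed.

The Fourier transform of $(\mu_h-\mu_h')*\chi$ is $O(j^{-21})$ everywhere. For $|t|\le G^2$ this is \eqref{eq:primes}, and for larger $|t|$ it follows from $|\hat\chi(t)|\le2/(\Delta|t|)\le2E/G$. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\Big|\int\psi\,d\big(\nu_h*(\mu_h-\mu_h')\big)\Big|\le\|(\nu_h*\chi)*(\mu_h-\mu_h')*\chi\|_{L^2}=O(j^{-21}).
\]
There are at most $j$ values of $h$, and $\omega_i\rho\ge j^{-4}$. Hence \eqref{eq:main} implies \eqref{eq:goal}.
\end{proof}

The second lemma shows that these cylinders rarely have large overlap. Put $k_0=1100$, and let $\Phi(\xi)$ be the number of cylinders of scale $i$ which contain $\xi$.

\begin{lemma}\label{lem:overlap}
We have $\int_H\Phi\,\mathbf 1_{\{\Phi\ge k_0\}}\,d\xi\le j^{-10}|H|$.
\end{lemma}

\begin{proof}
Let $E=E_i$. For $\xi\in H$ write $1/\xi=z+\alpha$, where $z\in[G,2G)$ is an integer and $\alpha\in(0,1]$. The normalised measure on $H$ is at most twice the uniform probability on the pairs $(z,\alpha)$.

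If $\xi$ lies in the cylinder of $(m,s)$, then $ms=\lceil(s+1)/\xi\rceil$. Thus $s$ determines $m$, and
\begin{equation}\label{eq:hit}
s\ \text{ divides }\ z+\lceil(s+1)\alpha\rceil .
\end{equation}
So $\Phi(\xi)$ is at most the number $\Psi(z,\alpha)$ of elements $s\in\mathcal S_i$ satisfying \eqref{eq:hit}. Let $s=pb$. If $b$, respectively $p$, divides the right-hand side of \eqref{eq:hit}, then
\begin{equation}\label{eq:two}
\|z/b+p\alpha\|\le2/b,\qquad\text{respectively}\qquad\|z/p+b\alpha\|\le2/p .
\end{equation}
We call $\alpha$ \emph{good} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item $\|a\alpha\|>E^{-1/2}$ for all integers $1\le a\le E^{1/10}$.
\item For all $b\le E^{1/10}$ and all $z$, at most $8\#\mathcal R_b/b$ primes $p\in\mathcal R_b$ satisfy $\|z/b+p\alpha\|\le2/b$.
\end{enumerate}
Condition (1) fails with probability at most $2E^{-2/5}$. Condition (2) is trivial for $b\le8$. For $b>8$ and fixed $z$, the count in (2) has mean $\mu=4\#\mathcal R_b/b\ge E^{7/10}$. The $n$-th Fourier coefficient of the indicator of an arc is at most $1/(\pi|n|)$ in modulus. Hence the events associated with distinct primes $p,p'$ have covariance at most $1/(pp')$, and the variance of the count is at most $\mu+1$. We apply Chebyshev's inequality to each of the at most $E^{1/5}$ pairs $(b,z\bmod b)$. It follows that $\alpha$ is good outside a set of measure $O(E^{-2/5})$.

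An event in $z$ with period at most $G$ has probability at most twice its density in $\mathbb Z$. In particular, for every $\alpha$ the mean of $\Psi$ is at most $2\wt(\mathcal S_i)\le1$. So the values of $\alpha$ which are not good contribute $O(E^{-2/5})$ to the mean of $\Psi$.

Fix a good $\alpha$. If $pb$ and $pb'$ both satisfy \eqref{eq:hit}, then $\|(b-b')\alpha\|\le4/p$ by \eqref{eq:two}, and so $b=b'$ by (1). Therefore $\Psi\mathbf 1_{\{\Psi\ge k_0\}}$ is at most the number of ordered $k_0$-tuples of solutions $p_lb_l$ with distinct primes $p_l$.

For a fixed tuple, being a tuple of solutions is an event of period at most $(2E)^{k_0}\le G$. The primes $p_l$ are larger than all the $b_l$. By the Chinese remainder theorem, the density of this event is that of the conditions modulo the $b_l$, divided by $\prod_l p_l$. We sum over the tuples and use (2) together with $1/p\le b/E$. The mean of $\Psi\mathbf 1_{\{\Psi\ge k_0\}}$ over $z$ is then at most
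\[
2\max_z\Big(\sum_b\ \sum_{\substack{p\in\mathcal R_b\\ \|z/b+p\alpha\|\le2/b}}\frac1p\Big)^{k_0}\le2\Big(\frac{8\,\#\mathcal S_i}{E}\Big)^{k_0}\le2(16\gamma)^{k_0}=O(j^{-11}).
\]
The lemma follows for $j$ large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cover}]
We select disjoint cylinders one scale at a time. Let $R_0=H$, and let $R_i$ be the set left uncovered after scale $i$. There are $O(GE_i)$ cylinders of scales up to $i$, so $R_i$ is a union of $O(GE_i)$ intervals. We stop as soon as $|R_i|<j^{-3}|H|$.

Assume $|R_{i-1}|\ge j^{-3}|H|$. By Lemmas \ref{lem:mix} and \ref{lem:overlap}, the union of the cylinders of scale $i$ contained in $R_{i-1}$ has measure at least
\[
\frac1{k_0}\Big(\frac{\omega_i|R_{i-1}|}{11}-j^{-10}|H|\Big)\ge\frac{\omega_i|R_{i-1}|}{12k_0}.
\]
Any finite family of intervals has a disjoint subfamily covering at least half of its union. We select such a subfamily and obtain
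\begin{equation}\label{eq:decay}
|R_i|\le(1-c\omega)|R_{i-1}| .
\end{equation}
By \eqref{eq:omega}, the process stops before $i$ reaches $j^{1/10}$. Let $V_j$ be the set of words of the selected cylinders. It has fewer than $G^2$ elements, and it satisfies (iii). Statement (ii) follows from $\mathcal M\subset[e^{-2}G,e^3G]$.

We give the blocks of scale $i$ the rank $\lceil i\omega\rceil$. The total weight of each rank is at most $(1/\omega+1)2\omega\le4$. A cylinder of rank at least $g$ has scale $i>(g-1)/\omega$, so \eqref{eq:decay} implies (iv). Finally, there are at most $j^{u+2}$ blocks, each has $u+3$ layers, and all entries are at most $e^\theta$. Since $(u+3)j^{u+2}\le e^\theta\le y_j$ for a suitable $C_1$, statement (i) holds.
\end{proof}

\subsection*{Iteration}
We now concatenate the words of Proposition \ref{prop:cover}. The product of their multipliers depends on the point being expanded, whereas the denominator $M$ must be fixed in advance. The law of large numbers solves this problem.

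\begin{proof}[Proof of Theorem C]
Let $N$ be large and put $Y=(\log N)^{1/100}$. Let $J$ be the largest integer with $y_J\le Y$. Then $J$ is comparable to $\log_2N\log_3N/\log_4N$, and so
\begin{equation}\label{eq:J}
\frac{\log N}{J}=O(\Lambda(N)).
\end{equation}

\smallskip\noindent\emph{The scheme.}
For each $j_0\le j\le J$ take the blocks given by Proposition \ref{prop:cover}. To a block of rank $g$ we append $t$ copies of the layer $\{2\}$, where $t=g+6$ if $j=J$ and $t=g+6+j$ if $j<J$. We also include the block $(\{4\})$. The total weight is at most
\[
\frac14+\sum_{g\ge1}4\cdot2^{-g-6}\Big(1+\sum_{j\ge1}2^{-j}\Big)<\frac12 .
\]
So we have a scheme, and its size is at most $Y^4$.

We append $t$ steps $(1,0)$ to each corresponding word of $V_j$. This does not change $M_v$ or $a_v$, and the resulting word has cost at most $t+2$. Thanks to the block $(\{4\})$, any single step $(m,r)$ has cost $O(m)$.

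\smallskip\noindent\emph{A random word.}
A \emph{state} is a pair $(w,j)$, where $w$ is a word and $0\le j\le J$. It represents the interval $\phi_w(\Omega_j)$. We start with the empty word and $j=0$, and we put $V_j=\emptyset$ for $j<j_0$. In each round we split $\Omega_j$, up to a null set, into the intervals listed below. We choose one of them with probability proportional to its length.
\begin{itemize}
\item If we choose $\Omega_{j+1}$, we pass to $(w,j+1)$.
\item If we choose $\phi_v(\Omega_{j+1})$ with $v\in V_j$, we pass to $(wv,j+1)$.
\item The rest of $\Omega_j$ is split into maximal dyadic intervals. One of length $2^{-\ell}$ equals $\phi_v(\Omega_0)$, where $v$ consists of $\ell$ steps with multiplier $2$. If we choose it, the round \emph{fails} and we stop with output $wv$.
\end{itemize}
Whenever the second coordinate reaches $J+1$, we append the step $(2,0)$ and lower that coordinate to $J$. If $J^2$ rounds pass without failure, we append $J$ steps $(2,0)$ and output the resulting word. Neither operation changes the interval represented. Hence the intervals $\phi_w(\Omega_0)$ of the possible outputs partition $[0,1)$ up to a null set, and each output $w$ has probability $1/M_w$.

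Let $L_w$ be the bound for the cost of the output obtained by adding the costs of its parts. We claim that
\begin{equation}\label{eq:moments}
\mathbb E\log M_w\ge cJ^3,\qquad \mathbb E\,L_w=O(J^2),\qquad \mathbb E\big[(\log M_w)^2+L_w^2\big]=O(J^6).
\end{equation}
By Proposition \ref{prop:cover}(iii), the probability that no round fails is at least
\[
2^{-j_0}(1-J^{-3})^{J^2}\prod_{j\ge j_0}(1-j^{-3})\ge c .
\]
Each of the last $J^2-J$ rounds, if it takes place, has $j=J$. With probability at least $1/4$ it appends a word of $V_J$, which multiplies $M_w$ by at least $2^J$. This proves the first estimate.

Let $\ell$ be the length of the word appended at a failure, with $\ell=0$ if there is none. In each round the uncovered set is a union of at most $4^J$ intervals. Each of these contains at most two maximal dyadic intervals of a given length. Therefore
\[
\mathbb P(\ell=4J+t)\le J^2\cdot2^J\cdot2\cdot4^J\cdot2^{-4J-t}=O(2^{-t}),\qquad t\ge0,
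\]
and $\mathbb E\,\ell^2=O(J^2)$. Apart from this last word, Proposition \ref{prop:cover}(iv) shows that the expected cost of a round is $O(1)$ if $j=J$, and $O(J)$ otherwise. There are at most $J$ rounds of the second kind, so the second estimate follows. The third holds because both $L_w$ and $\log M_w$ are $O(J^3+\ell)$.

\smallskip\noindent\emph{The denominator.}
Every $M_w$ is $Y$-smooth. Let $\mu_p$ be the expected exponent of $p$ in $M_w$, and let
\[
\mu=\sum_{p\le Y}\mu_p\log p=\mathbb E\log M_w,\qquad \Theta=(\log N)^{2/3},\qquad k=\Big\lfloor\frac{\log N-4Y\Theta}{\mu}\Big\rfloor .
\]
The integer $M'=\prod_{p\le Y}p^{\lceil k\mu_p+\Theta\rceil}$ satisfies $0\le\log(N/M')=O(Y\Theta)$. Hence we can choose $M=2^bM'\in[N,2N)$, with $0\le b=O(Y\Theta)$.

Let $W$ be the concatenation of $k$ independent outputs. The intervals $\phi_W(\Omega_0)$ again partition $[0,1)$ up to a null set, and their lengths are their probabilities. We call $W$ \emph{typical} if
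\begin{itemize}
\item for every $p\le Y$, the exponent of $p$ in $M_W$ is within $\Theta$ of $k\mu_p$, and
\item the cost of $W$ is at most $k\,\mathbb E L_w+\Theta$.
\end{itemize}
By \eqref{eq:moments} and Chebyshev's inequality, $W$ fails to be typical with probability $O(YkJ^6/\Theta^2)=o(1)$.

A typical $W$ has cost $O(\log N/J)$. Moreover, $M_W$ divides $M$, and $M/M_W$ is a product of $O(Y\Theta)$ primes, each at most $Y$. Using these primes as multipliers, we can complete $W$ to a word $W'$ such that $a_{W'}$ is any prescribed integer in
\[
M\,\phi_W(\Omega_0)=\Big[a_W\frac{M}{M_W},\ (a_W+1)\frac{M}{M_W}\Big).
\]
The completion costs $O(Y^2\Theta)$. As $W$ ranges over the typical words, these intervals are disjoint, have integer endpoints, and have total length $(1-o(1))M$. By Proposition \ref{prop:real} and \eqref{eq:J}, all but $o(N)$ integers $3\le\kappa\le N$ satisfy
\[
D(\kappa)\le C\Big(Y^{16}+\frac{\log N}{J}+Y^2\Theta\Big)=O(\Lambda(N)).
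\]
Since $\Lambda(N)=O(\Lambda(\kappa))$ for $\sqrt N\le\kappa\le N$, this proves the theorem.
\end{proof}

\end{document}
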